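\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Jet}{\mathcal{E}_{\kappa,m}^{GG}T_X^*}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}[Theorem]{Main Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title[Differential equations for entire curves: a short proof]
{Differential equations for entire curves\\ in hypersurfaces of general type:\\ a short proof of the optimal degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merker proved that a smooth hypersurface of degree $d\geqslant n+3$ in $\P^{n+1}(\C)$ carries many negatively twisted Green-Griffiths jet differentials, so that its entire curves satisfy algebraic differential equations. We give a short proof, with the same leading constant and the same error terms. The count of sections rests on $H^0$ and $H^1$ of line bundles, on Hilbert polynomials, and on the convergence of $\sum 1/j^2$.
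\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\geqslant1$ and of general type. The conjecture of Green and Griffiths \cite{GG} predicts that a single proper algebraic subset of $X$ contains all nonconstant entire curves $f\colon\C\to X$. The approach initiated by Bloch first looks for differential equations satisfied by these curves, and then tries to eliminate the derivatives. This note concerns the first step, which Merker settled for hypersurfaces.

Write $\Jet$ for the bundle of Green-Griffiths jet differentials of order $\kappa\geqslant1$ and weight $m\geqslant1$, and put
\[
N:=(\kappa+1)n-1.
\]

\begin{MainTheorem}[Merker \cite{Mer}]
Let $X\subset\P^{n+1}(\C)$ be a smooth hypersurface of degree $d\geqslant n+3$, and let $\A:=\OO_X(1)$.

\smallskip\noindent{\sf Firstly:} there are constants, depending only on their indices, such that for all $\kappa$ and $m$:
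\begin{equation}\label{main}
\begin{aligned}
h^0\big(X,\Jet\otimes\A^{-1}\big)\geqslant{}&
\frac{m^N}{(\kappa!)^n\,N!}
\Big\{\frac{(\log\kappa)^n}{n!}\,d(d-n-2)^n-C_{n,d}(\log\kappa)^{n-1}\Big\}\\
&-C_{n,d,\kappa}\,m^{N-1}.
\end{aligned}
\end{equation}
In particular, for every fixed $\kappa\geqslant\kappa_{n,d}^0$, this dimension tends to infinity with $m$.

\smallskip\noindent{\sf Secondly:} one has $P(j^\kappa f)\equiv0$ for every global section $P$ of $\Jet\otimes\A^{-1}$ and every nonconstant entire curve $f\colon\C\to X$.
\end{MainTheorem}

The second assertion is the classical vanishing theorem \cite{GG,SY,Dem97}, and the difficulty lies in the first. Existence of such differentials was obtained for surfaces in \cite{GG}, for threefolds of large degree by Rousseau \cite{Rou}, and for hypersurfaces of large degree in any dimension by Diverio \cite{Div}. To reach $d\geqslant n+3$, Merker decomposes the graded jet bundle into Schur bundles, bounds their higher cohomology, and estimates their multiplicities by an asymptotic study of Young tableaux.

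Demailly \cite{Dem11} then treated all manifolds of general type, by holomorphic Morse inequalities and a probabilistic estimate of the curvature of jet metrics. Cadorel \cite{Cad19,Cad26} made that proof algebraic. For this he develops Morse inequalities for stratified varieties, with truncated intersection numbers, and constructs suitable stratifications on ramified covers.

The proof given here has three steps.

\smallskip\noindent{\bf 1.} On a modification of $X$, the cotangent bundle has a flag with line bundle quotients $L_1,\dots,L_n$. The jet bundle is then filtered by line bundles $L^a=L_1^{a_1}\otimes\cdots\otimes L_n^{a_n}$, one for each jet monomial (Section~\ref{S2}).

\smallskip\noindent{\bf 2.} Put
\[
b(a):=\max_i a_i,\qquad \delta(a):=\sum_{i}\big(b(a)-a_i\big).
\]
If $\delta=0$, then $L^a$ is the pullback of $K_X^b$. In general, it is obtained from the pullback of a slightly more positive bundle by subtracting $\delta$ divisors, taken from a fixed finite list. Each subtraction lowers $h^0-h^1$ by at most $O(b^{n-1})$. So $h^0-h^1$ is at least $(K_X^n)\,b^n/n!-O\big((1+\delta)b^{n-1}\big)$, for every monomial (Section~\ref{S3}).

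\smallskip\noindent{\bf 3.} After rescaling, the $a_i$ become random variables with mean $\sum_{j\leqslant\kappa}1/j$ and variance $\sum_{j\leqslant\kappa}1/j^2$. So $b$ has size $\log\kappa$, while $\delta$ stays bounded on average (Section~\ref{S4}).

\smallskip
Section~\ref{S5} adds up these estimates, and includes the standard proof of the second assertion. Section~\ref{S6}, which is not needed for the Main Theorem, obtains Demailly's existence theorem from the same lemmas. We use no Schur bundles, Morse inequalities, stratifications, ramified covers or resolution of singularities, and we never have to estimate an $H^q$ with $q\geqslant2$.

Several ideas are borrowed. The bound of $h^0$ by a sum of terms $h^0-h^1$ is in \cite[\S2]{Mer}, and the probabilistic viewpoint is Demailly's. The plan of splitting $T_X^*$, treating the monomials separately and integrating over a simplex is Cadorel's, and his proof is the closest predecessor of this one. Appendix~A of the very recent preprint \cite{Two}, of which we have seen only extracts, also takes the closure of a rational flag, fixes sections of twists of its quotients, and sums $h^0-h^1$; its integral estimate appears to use exponential moments. We claim no priority for the steps in common. Subtracting divisors one at a time is the usual argument for Siu's inequality and for the continuity of asymptotic cohomology (\cite{Siu}, \cite[\S2.2]{Laz}, \cite{Kur}). The simplification offered here is that the single crude inequality of Step~2, together with a variance bound, already gives all of \eqref{main}.

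\section{Monomial filtration of Green-Griffiths jets}\label{S2}

In this section $X$ is any projective manifold of dimension $n$, and $\A$ is an ample line bundle on it. For a coherent sheaf $F$ we abbreviate
\[
\psi(F):=h^0(F)-h^1(F).
\]

\subsection{Jet monomials}
In local coordinates $x_1,\dots,x_n$, the bundle $\Jet$ has as a frame the monomials $\prod_{i,j}\big(x_i^{(j)}\big)^{\ell_{ij}}$ indexed by
\[
\Lambda_{\kappa,m}:=\Big\{\ell=(\ell_{ij})_{1\leqslant i\leqslant n,\,1\leqslant j\leqslant\kappa}\in\N^{n\kappa}\ :\ \sum_{i,j}j\,\ell_{ij}=m\Big\}.
\]
Its transition functions come from the chain rule. For other coordinates $y$:
\begin{equation}\label{chain}
y_i^{(j)}=\sum_{i'}\frac{\partial y_i}{\partial x_{i'}}\,x_{i'}^{(j)}
+\big(\text{a polynomial in the derivatives of order}<j\big).
\end{equation}
We set $a_i(\ell):=\sum_j\ell_{ij}$ and $a(\ell):=(a_1(\ell),\dots,a_n(\ell))$.

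\subsection{A flag on a modification}
Trivialize $T_X^*$ over a dense Zariski open set $U$. This gives a section over $U$ of the bundle of complete flags of $T_X^*$. Let $Y$ be the closure of its image and $\pi\colon Y\to X$ the projection. Then $Y$ is an integral projective variety, possibly singular, and $\pi$ is an isomorphism over $U$. As $X$ is normal, $\pi_*\OO_Y=\OO_X$ (\cite[proof of III.11.4]{Har}). Hence pulling back a vector bundle to $Y$ does not change its $h^0$.

On $Y$ we have the tautological flag of subbundles $0=V_0\subset\cdots\subset V_n=\pi^*T_X^*$. Its quotients $L_i:=V_i/V_{i-1}$ satisfy
\begin{equation}\label{det}
L_1\otimes\cdots\otimes L_n=\pi^*K_X.
\end{equation}
For any line bundle $L$ on $Y$, the coherent sheaf $\pi_*L$ is nonzero, so $H^0(Y,L\otimes\pi^*\A^c)=H^0(X,\pi_*L\otimes\A^c)\neq0$ for all large $c$. We can therefore fix an integer $c\geqslant0$ and effective Cartier divisors $D_i$ with
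\begin{equation}\label{eff}
L_i\otimes\pi^*\A^c\simeq\OO_Y(D_i)\qquad(1\leqslant i\leqslant n).
\end{equation}
None of these choices depends on $\kappa$ or $m$.

\subsection{Reduction to line bundles}

\begin{Proposition}\label{filtration}
For every line bundle $B$ on $X$:
\[
h^0\big(X,\Jet\otimes B\big)\geqslant\sum_{\ell\in\Lambda_{\kappa,m}}\psi\big(L^{a(\ell)}\otimes\pi^*B\big).
\]
\end{Proposition}

\begin{proof}
Locally on $Y$, choose coordinates $x$ on $X$ and a frame $\theta_i=\sum_{i'}g_{ii'}\,dx_{i'}$ of $\pi^*T_X^*$ such that $\theta_1,\dots,\theta_i$ span $V_i$. Put $\theta_{ij}:=\sum_{i'}g_{ii'}\,x_{i'}^{(j)}$. The monomials $\theta^\ell$ with $\ell\in\Lambda_{\kappa,m}$ form a frame of $\pi^*\Jet$. Order the variables $\theta_{ij}$ first by $j$ and then by $i$. Order the monomials lexicographically, starting from the largest variable.

For a second choice of coordinates and frame, \eqref{chain} gives
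\[
\widetilde\theta_{ij}=\gamma_i\,\theta_{ij}+(\text{a polynomial in smaller variables}),
\]
where $\gamma_i$ is the transition function of $L_i$. Hence $\widetilde\theta^{\,\ell}$ equals $\prod_i\gamma_i^{a_i(\ell)}\,\theta^\ell$ plus a combination of smaller monomials. So $\pi^*\Jet$ is filtered by subbundles with successive quotients $L^{a(\ell)}$.

Finally, an exact sequence $0\to F'\to F\to F''\to0$ gives $h^0(F)\geqslant\psi(F')+h^0(F'')$. Tensor the filtration by $\pi^*B$, and apply this inequality to remove the quotients one by one, starting from the smallest subbundle.
\end{proof}

\section{Lower bound for a single monomial}\label{S3}

\subsection{Subtracting divisors}
We keep $X$, $\A$ and $Y$ as in Section~\ref{S2}.

\begin{Lemma}\label{subtract}
Given finitely many effective Cartier divisors $D_i$ on $Y$, there is a constant $C$ such that, for all integers $s\geqslant0$ and $r_i\geqslant0$, with $r:=\sum r_i$:
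\[
\psi\Big(\pi^*\A^s\big(-\textstyle\sum r_iD_i\big)\Big)\geqslant
\dfrac{(\A^n)}{n!}\,s^n-C\,(1+r)(1+s+r)^{n-1}.
\]
\end{Lemma}

\begin{proof}
Suppose first that $r=0$. We have $h^0(Y,\pi^*\A^s)=h^0(X,\A^s)$, and the Leray sequence gives
\[
h^1(Y,\pi^*\A^s)\leqslant h^1(X,\A^s)+h^0\big(X,R^1\pi_*\OO_Y\otimes\A^s\big).
\]
The first term on the right vanishes for large $s$. The sheaf $R^1\pi_*\OO_Y$ is supported in $X\setminus U$, so its Hilbert polynomial has degree at most $n-1$. This settles the case $r=0$.

Now subtract the $r$ divisors one at a time. For a line bundle $M$ and $D=D_i$, the exact sequence
\[
0\to H^0(M(-D))\to H^0(M)\to H^0(M|_D)\to H^1(M(-D))\to H^1(M)
\]
gives
\[
\psi(M(-D))\geqslant\psi(M)-h^0(M|_D).
\]
It remains to show that $h^0(M|_D)\leqslant C(1+s+r)^{n-1}$ whenever $M=\pi^*\A^s(-\sum r_j'D_j)$ with $0\leqslant r_j'\leqslant r_j$.

Fix a very ample $H$ on $Y$ such that $H\otimes\pi^*\A^{-1}$ and all the $H(D_j)$ are globally generated. Then $H^{s+r}\otimes M^{-1}$ is globally generated, so it has a section vanishing at no associated point of $D$. Multiplication by this section embeds $M|_D$ into $H^{s+r}|_D$. The Hilbert polynomial of $(D,H)$ has degree at most $n-1$, and the bound follows.
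\end{proof}

\subsection{Application to hypersurfaces}
Now let $X$ and $\A$ be as in the Main Theorem. Then $(\A^n)=d$, and $K_X=\A^\nu$ with $\nu:=d-n-2\geqslant1$.

\begin{Proposition}\label{monomial}
There is a constant $C_0$ such that for all nonzero $a\in\N^n$, with $b=b(a)$ and $\delta=\delta(a)$:
\[
\psi\big(L^a\otimes\pi^*\A^{-1}\big)\geqslant\frac{d\,\nu^n}{n!}\,b^n-C_0\,(1+\delta)\,b^{n-1}.
\]
\end{Proposition}

\begin{proof}
By \eqref{det} we have $L^a=\pi^*K_X^b\otimes\bigotimes_iL_i^{-(b-a_i)}$. So \eqref{eff} gives
\[
L^a\otimes\pi^*\A^{-1}\simeq\pi^*\A^s\Big(-\sum_i(b-a_i)D_i\Big),\qquad s:=\nu b+c\,\delta-1\geqslant0.
\]
Apply Lemma~\ref{subtract} with $r=\delta$. We have $s^n\geqslant(\nu b-1)^n\geqslant(\nu b)^n-n(\nu b)^{n-1}$. Since $\delta\leqslant nb$, we also have $1+s+\delta\leqslant(\nu+cn+n)\,b$.
\end{proof}

\section{Asymptotics of the numerical sums}\label{S4}

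Let $\xi=(\xi_{ij})$, for $1\leqslant i\leqslant n$ and $1\leqslant j\leqslant\kappa$, be independent random variables, where $\xi_{ij}$ has density $je^{-ju}$ on $\R_+$. We write $\EE$ for the expectation and $\|\cdot\|_q$ for the $L^q$ norm.

\subsection{Sums as expectations}

\begin{Lemma}\label{riemann}
Let $\Phi\colon\R_+^{n\kappa}\to\R$ be locally Lipschitz and positively homogeneous of degree $n$. Then, for $m\geqslant1$:
\[
\sum_{\ell\in\Lambda_{\kappa,m}}\Phi(\ell)=\frac{m^N}{(\kappa!)^n\,N!}\,\EE\,\Phi(\xi)+O_{n,\kappa,\Phi}\big(m^{N-1}\big).
\]
\end{Lemma}

\begin{proof}
Let $\Delta_t:=\{u\in\R_+^{n\kappa}:\sum j\,u_{ij}=t\}$. The variable $u_{11}$ has coefficient $1$. Forgetting it therefore identifies $\Delta_t$ with a simplex of $\R^{n\kappa-1}$, and $\Lambda_{\kappa,m}$ with the set of integer points of $\Delta_m$. Let $I$ be the integral of $\Phi$ over $\Delta_1$ in these coordinates. (If $n\kappa=1$, then $\Delta_1$ is a point of mass one.) A Riemann sum of mesh $1/m$ for a Lipschitz function on a simplex has error $O(1/m)$, so
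\[
\sum_\ell\Phi(\ell)=m^n\sum_\ell\Phi(\ell/m)=m^N\big(I+O(1/m)\big).
\]
By homogeneity, the integral of $\Phi$ over $\Delta_t$ is $t^NI$. Taking $t$ as a variable in place of $u_{11}$, we get
\[
\frac{\EE\,\Phi(\xi)}{(\kappa!)^n}=\int_{\R_+^{n\kappa}}\Phi(u)\,e^{-\sum ju_{ij}}\,du=\int_0^\infty t^NI\,e^{-t}\,dt=N!\,I.\qedhere
\]
\end{proof}

\subsection{Mean and variance}
Put $S:=1+\frac12+\cdots+\frac1\kappa$ and $Z_i:=\sum_j\xi_{ij}$, so that $Z=a(\xi)$. The variable $\xi_{ij}$ has mean $1/j$ and variance $1/j^2$. For integers $q\geqslant1$, it has norm $\|\xi_{ij}\|_q=(q!)^{1/q}/j\leqslant q/j$. Independence and the triangle inequality give
\begin{equation}\label{moments}
\EE\,Z_i=S,\qquad \|Z_i-S\|_2^2=\sum_{j\leqslant\kappa}\frac1{j^2}<2,\qquad\|Z_i\|_q\leqslant qS.
\end{equation}

\begin{Lemma}\label{variance}
One has $\EE\big[b(Z)^n\big]\geqslant S^n$ and $\EE\big[\delta(Z)\,b(Z)^{n-1}\big]\leqslant(2n^2)^nS^{n-1}$.
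\end{Lemma}

\begin{proof}
The first bound follows from $b(Z)\geqslant Z_1$ and Jensen's inequality. For the second, $\delta(Z)\leqslant\sum_{i,i'}|Z_i-Z_{i'}|$ and $\|Z_i-Z_{i'}\|_2\leqslant2$, so $\|\delta(Z)\|_2\leqslant2n^2$. Moreover $b(Z)\leqslant\sum Z_i$, so
\[
\big\|b(Z)^{n-1}\big\|_2\leqslant\|b(Z)\|_{2n}^{n-1}\leqslant(2n^2S)^{n-1}.
\]
Conclude by the Cauchy-Schwarz inequality.
\end{proof}

\section{Synthesis: proof of the Main Theorem}\label{S5}

\subsection{Counting sections}
For $\kappa=1$ the right side of \eqref{main} is nonpositive, so let $\kappa\geqslant2$. For $u\in\R_+^{n\kappa}$, put
\[
\Phi(u):=\frac{d\,\nu^n}{n!}\,b(a(u))^n-C_0\,\delta(a(u))\,b(a(u))^{n-1}.
\]
The set $\Lambda_{\kappa,m}$ has at most $(m+1)^{n\kappa-1}$ elements, and $1\leqslant b(a(\ell))\leqslant m$ on it. Propositions~\ref{filtration} and~\ref{monomial}, followed by Lemmas~\ref{riemann} and~\ref{variance}, yield
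\begin{align*}
h^0\big(X,\Jet\otimes\A^{-1}\big)
&\geqslant\sum_{\ell\in\Lambda_{\kappa,m}}\Phi(\ell)-C_0\,m^{n-1}(m+1)^{n\kappa-1}\\
&\geqslant\frac{m^N}{(\kappa!)^n\,N!}\Big\{\frac{d\,\nu^n}{n!}S^n-C_0(2n^2)^nS^{n-1}\Big\}-O_{X,\kappa}\big(m^{N-1}\big).
\end{align*}
Since $\log\kappa\leqslant S\leqslant3\log\kappa$, this is \eqref{main}, with constants that may still depend on $X$.

\subsection{Uniformity of the constants}
The smooth hypersurfaces of degree $d$ form a smooth projective family over an irreducible variety. For given $\kappa$ and $m$, their bundles $\Jet\otimes\A^{-1}$ are the restrictions of one vector bundle on the total space. By upper semicontinuity (\cite[III.12.8]{Har}), $h^0$ takes its minimal value on a dense Zariski open set of parameters. By Baire's theorem, these countably many open sets have a common point $X_0$. The constants found above for $X_0$ then work for every $X$. This proves the first assertion.

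\subsection{The differential equations}
We follow the known argument by logarithmic derivatives (see \cite{SY}). It uses two facts of Nevanlinna theory \cite[Chapters 1--3]{Hay} about a meromorphic function $\varphi\not\equiv0$ on $\C$, with characteristic $T(r,\varphi)$.
\begin{itemize}
\item[(i)] For $j\geqslant1$, the mean of $\log^+|\varphi^{(j)}/\varphi|$ on the circle $|\zeta|=r$ is $O(\log^+T(r,\varphi)+\log r)$, as $r\to\infty$ outside a set of finite length.
\item[(ii)] If $T(r,\varphi)=O(\log r)$ along a sequence $r\to\infty$, then $\varphi$ is rational.
\end{itemize}

Lift $f$ to a holomorphic map $F\colon\C\to\C^{n+2}\setminus\{0\}$. As $\A^{-1}$ is the tautological bundle, $P(j^\kappa f)=g\,F$ for an entire function $g$. Cover $X$ by finitely many compact sets, each lying in a chart whose coordinates $x_i$ are quotients of linear forms not vanishing at $f(0)$. Let $\varphi$ range over the finitely many meromorphic functions $x_i\circ f$. On each compact set, the coordinates and the coefficients of $P$ are bounded. Since $P$ has weight $m$, we get
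\begin{equation}\label{logder}
|g|\,\|F\|\leqslant C\,\max_{\varphi}\,\max_{1\leqslant j\leqslant\kappa}\big|\varphi^{(j)}/\varphi\big|^{m/j}
\end{equation}
away from the zeros and poles of the $\varphi$.

Suppose that $g\not\equiv0$, and let $T(r)$ be the mean of $\log\|F\|$ on $|\zeta|=r$. Jensen's formula gives $T(r,\varphi)\leqslant T(r)+O(1)$, and shows that the mean of $\log|g|$ is bounded below for $r\geqslant1$. Averaging the logarithm of \eqref{logder} and using (i), we find $T(r)\leqslant O(\log^+T(r)+\log r)$ outside a set of finite length. So $T(r)=O(\log r)$ along a sequence, and every $\varphi$ is rational by (ii). The right side of \eqref{logder} then tends to $0$ at infinity. Liouville's theorem gives $gF\equiv0$, a contradiction. This completes the proof of the Main Theorem.\qed

\section{Observations about arbitrary manifolds of general type}\label{S6}

The brevity of the proof does not come from working with hypersurfaces. Let $X$ be any projective manifold of general type, and let $\A$ be ample. By Kodaira's lemma \cite[\S2.2]{Laz}, there are an integer $p\geqslant1$ and an effective divisor $G$ with $K_X^p\simeq\A^2(G)$. We recover the case $V=T_X$ of \cite[Theorem 0.5]{Dem11} in the following form.

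\begin{Theorem}[Demailly]
Put $t:=\lfloor mS/(pn\kappa)\rfloor$. There are a constant $C$ independent of $\kappa$ and $m$, and constants $C_\kappa$ independent of $m$, such that
\[
h^0\big(X,\Jet\otimes\A^{-t}\big)\geqslant\frac{m^N}{(\kappa!)^n\,N!}\Big\{\frac{(\A^n)}{n!\,p^n}\,S^n-C\,S^{n-1}\Big\}-C_\kappa\,m^{N-1}.
\]
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{filtration} to the subsheaf $B:=\A^{-t}(-tG)$ of $\A^{-t}$. By \eqref{det}:
\[
L^a\otimes\pi^*B\simeq\pi^*\A^t\otimes\bigotimes_iL_i^{a_i-pt}.
\]
Enlarge $c$ so that all the $L_i^{\pm1}\otimes\pi^*\A^c$ have nonzero sections. The bundle above is then $\pi^*\A^{t+cr}$ minus $r:=\sum|a_i-pt|$ divisors taken among the $2n$ corresponding ones.

Consider the functions $\tau(u):=\frac{S}{n\kappa}\sum j\,u_{ij}$ and $\eta(u):=\sum_i|a_i(u)-\tau(u)|$. On $\Lambda_{\kappa,m}$ we have $t=\lfloor\tau/p\rfloor$, $\tau\leqslant m$, $\eta\leqslant(n+1)m$ and $r\leqslant\eta+np$. So Lemma~\ref{subtract} gives, with $C_1$ independent of $\kappa$ and $m$:
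\[
\psi\big(L^{a(\ell)}\otimes\pi^*B\big)\geqslant\frac{(\A^n)}{n!\,p^n}\,\tau^n-C_1\,\eta\,(\tau+\eta)^{n-1}-C_1\,m^{n-1}.
\]
The variable $\tau(\xi)$ has mean $S$, norms $\|\tau(\xi)\|_q\leqslant qS$, and variance $S^2/(n\kappa)\leqslant\sum_{j\leqslant\kappa}1/j^2<2$. Together with \eqref{moments}, this gives
\[
\EE\big[\tau(\xi)^n\big]\geqslant S^n,\qquad\|\eta(\xi)\|_2\leqslant3n,\qquad\|\tau(\xi)+\eta(\xi)\|_{2n}\leqslant2n(2n+1)S.
\]
Sum over $\ell$ by Lemma~\ref{riemann}, and apply the Cauchy-Schwarz inequality as in Lemma~\ref{variance}.
\end{proof}

\end{document}
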